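# Exactly periodic, exponentially convergent remnant and dynamics surrogates for eccentric nonspinning black hole binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current numerical-relativity (NR) surrogates for the remnants and dynamics of eccentric black hole binaries use a mean anomaly $\ell$ that is piecewise linear in time. We show that this limits their convergence, and we construct two models without the limitation. Remnant properties generically have a corner at $\ell=0$, where the ratio of slopes equals the ratio of consecutive radial periods. Fourier fits, and Gaussian-process fits across $\ell=0$, therefore converge only algebraically. For $\ell(t)$, the best reduced basis of size $n$ has an error asymptotic to an explicit multiple of $n^{-3/2}$. Our models use a complex eccentricity measured from the waveform, and one function that gives all periastron and apastron times. Periodicity, the degeneracy of the circular remnant and the vanishing of the equal-mass kick hold exactly. With $N$ well-placed simulations, the errors decay as $\exp(-cN^{1/3})$ down to a fixed multiple of the NR error. The results are proved under stated regularity and nondegeneracy hypotheses. We have not trained the models on NR data.

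## I. Introduction

The mass $m_f$, spin $\chi_f$ and kick $\vec v_f$ of a merger remnant enter ringdown tests and studies of hierarchical mergers. NR simulations are too costly for these uses, so their results are interpolated by surrogates [1, 2]. For eccentric binaries the remnant depends on the mean anomaly $\ell$ as well as on the eccentricity $e$ [3].

Ravichandran *et al.* [4] built such a surrogate for mass ratios $q\le4$ and $e<0.23$, with a companion reduced-basis model for $e(t)$ and $\ell(t)$. Both use Gaussian process regression (GPR), and both have errors comparable to present NR resolution errors. Periodicity and the circular limit of the remnant model are imposed approximately, by duplicating data. Since then, Islam, Wadekar and Khanna [5] have given remnant fits with one harmonic of $\ell$. The waveform surrogate of Ref. [6] has extended duplication to negative eccentricities, and still has a mismatch between $\ell=0$ and $2\pi$.

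In this paper we determine how fast models of these kinds can converge, and we construct faster ones. We set $G=c=M=1$, where $M$ is the total mass, and put $t=0$ at the waveform peak. As in Ref. [7], $\ell(t)$ grows linearly by $2\pi$ between consecutive periastra, and $e(t)$ is computed from the $(2,2)$-mode frequency $\omega_{22}$ at periastra and apastra. We introduce two models:

- **ZRemnant** predicts $m_f$, $\chi_f$ and $\vec v_f$ with exact symmetries and error $O(e^{-cN^{1/3}})$. A Fourier fit with $K$ harmonics of $\ell$ has error at least of order $K^{-3/2}$. A GPR fit across $\ell=0$ has error at least of order $N^{-2}$, whatever its hyperparameters.
- **ZDynamics** predicts $e(t)$ and $\ell(t)$ with error $O(e^{-cN^{1/3}})$, uniformly down to zero eccentricity. Any time-domain reduced-basis model of $\ell(t)$ has error at least of order $N^{-3/2}$.

Several ingredients have precedents. Nee *et al.* [8] noted that $\ell(t)$ is not smooth, modeled time as a function of a smooth radial phase, and reused simulations shifted by one radial period. Reference [6] exchanges periastra and apastra to reach negative eccentricity, as a small-eccentricity approximation. Lemma 1 below combines these two devices into an exact identity. Modulations relative to a circular waveform are used in Refs. [7, 9], and a complex eccentricity is used for effective-one-body dynamics in Ref. [10]. Moving features are known to slow reduced-basis convergence, and tracking them is a known remedy [11–13]. Our contributions are the corner law, the lower bounds, and the two constructions with their error bounds.

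Section II defines the models and Sec. III proves the bounds. Section IV gives applications, and Sec. V discusses scope. The appendices examine the hypotheses and prove the GPR bound.

## II. Methods

### A. ZRemnant

#### 1. Parameter space and properties modeled

Let $\delta=m_1-m_2$, so that $q\le4$ corresponds to $|\delta|\le3/5$. We model $X\in\{m_f,\chi_f,v_f^x,v_f^y\}$. The $x$ axis points from body 2 to body 1 at $t=-100$.

Let $A(t)=|h_{22}(t)|$, and let $A_0(t)$ be the amplitude of the quasicircular binary with the same masses. Fix a reference time $t_r$, such as $-1000$, and define
$$R(t)=\frac{A(t)-A_0(t)}{A_0(t_r)}.$$
Fix also a frequency $\Omega$ comparable to the radial frequency, and a half-width $b<\pi/(2\Omega)$. The *complex eccentricity* $z=\rho e^{i\theta}$ is the minimizer of
$$\int_{-b}^{b}\left[R(t_r+s)-\operatorname{Re}\big(ze^{i\Omega s}\big)\right]^2ds. \tag{1}$$
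It is linear in $R$ and requires no search for periastra. Our domain is
$$D=\{|\delta|\le3/5,\ |z|\le\rho_*\}.$$

**(H1)** On a neighborhood of $D$, the variables $(\delta,\operatorname{Re}z,\operatorname{Im}z)$ are coordinates on the family of binaries. The remnant properties are real analytic in them. So are $R$ and $\omega_{22}$, jointly with $t$, on an open inspiral interval $I_0$.

This hypothesis has two parts. Analytic dependence on initial data is standard for analytic ordinary differential equations, but for mergers in general relativity it is an assumption. The use of $z$ as a coordinate is justified in Appendix A at small eccentricity, and for Keplerian motion up to $e=1/2$.

#### 2. Modeling procedure

Exchanging the labels of the bodies sends $\delta\to-\delta$, preserves $z$, and reverses both in-plane axes. Thus $m_f$ and $\chi_f$ are even in $\delta$, and the kick components are odd.

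Let $\mathcal P_p$ be the real polynomials of total degree at most $p$ in $(\delta,\operatorname{Re}z,\operatorname{Im}z)$ with the appropriate parity. Given training locations $x_i$ and values $X_i$, the model is
$$\hat X\in\operatorname*{arg\,min}_{F\in\mathcal P_p}\ \max_i|F(x_i)-X_i|. \tag{2}$$
This is a linear program. We describe the training set by
$$\sigma=\max_i|X_i-X(x_i)|,\qquad 
\Lambda=\sup_{0\ne F\in\mathcal P_p}\frac{\sup_D|F|}{\max_i|F(x_i)|}. \tag{3}$$
Here $\sigma$ is the NR error, including the effect of errors in the measured $z$. The norming constant $\Lambda$ [14] depends only on $p$ and the locations.

#### 3. Periodicity and degeneracy

The model depends on $\theta$ only through $z$, so it is exactly periodic. The circular binary is the single point $z=0$, so its remnant has no phase dependence. The kick is odd in $\delta$, so it vanishes at $q=1$. These properties hold for every training set, without duplication.

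### B. ZDynamics

#### 1. Parameter space and quantities modeled

We seek $e(t)$ and $\ell(t)$ on a compact interval $I\subset I_0$, which in Ref. [4] is $[-6500,-700]$. We take periastra and apastra to be the maxima and minima of $R$. This is the residual-amplitude method of Ref. [7]. Reference [4] subtracts a fitted trend instead of $A_0$, and our lower bounds apply to either choice.

Allow $\rho$ to have either sign, and set
$$S(t;\delta,\rho,\theta)=R(t;\delta,\rho e^{i\theta})/\rho .$$
Since $R=0$ at $z=0$, the function $S$ is analytic at $\rho=0$ too.

**(H2)** All critical points of $t\mapsto S$ in $I_0$ are nondegenerate, including at $\rho=0$. The interval $I_0$ is long enough in the sense specified below.

At $\rho=0$ we have $S=\operatorname{Re}[e^{i\theta}a(t,\delta)]$ for an analytic function $a$. A zero of $\dot a$ would be a degenerate critical point for some $\theta$. We can therefore write $\dot a=i|\dot a|e^{i\Phi}$ with $\Phi(t,\delta)$ analytic, and then
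$$\dot S=-|\dot a|\sin(\theta+\Phi).$$
Nondegeneracy gives $\dot\Phi\ne0$. Conjugating $z$ if necessary, we take $\dot\Phi>0$.

For real, unwrapped $\theta$, define $T(\delta,0,\theta)$ by $\theta+\Phi(T,\delta)=0$. This time is a maximum of $S$. We follow it in $\rho$ by solving
$$\partial_\rho T=-\left.\frac{\partial_\rho\dot S}{\ddot S}\right|_{t=T}. \tag{4}$$
Let $W(\delta,\rho,\theta)=\omega_{22}(T;\delta,\rho e^{i\theta})$.

"Long enough" means that, for some compact interval $\Theta$, the solution stays in $I_0$ on the box
$$D'=[-3/5,3/5]\times[-\rho_*,\rho_*]\times\Theta,$$
and the extrema so obtained include all those needed for $e(t)$ and $\ell(t)$ on a neighborhood of $I$.

**Lemma 1.** *Under (H1) and (H2), $T$ and $W$ are analytic near $D'$ and even in $\delta$. For $\rho>0$, consecutive extrema of the binary $(\delta,\rho e^{i\theta})$ have times and frequencies*
$$t_k=T\big(\delta,(-1)^k\rho,\theta-\pi k\big),\qquad 
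\omega_k=W\big(\delta,(-1)^k\rho,\theta-\pi k\big), \tag{5}$$
*where $\theta-\pi k\in\Theta$. Even $k$ gives the periastra and odd $k$ the apastra.*

*Proof.* Equation (4) and its initial condition are analytic and even in $\delta$. The same is therefore true of $T$ and $W$. By definition,
$$S\big(t;\delta,(-1)^k\rho,\theta-\pi k\big)=(-1)^kS(t;\delta,\rho,\theta).$$
So $t_k$ is a maximum of $S(\cdot\,;\delta,\rho,\theta)$ for even $k$ and a minimum for odd $k$.

At $\rho=0$ the $t_k$ solve $\theta+\Phi=\pi k$, so they are consecutive critical points. As $\rho$ varies they all solve the same differential equation, so they cannot cross. Any other critical point between $t_k$ and $t_{k+1}$ could be continued between them back to $\rho=0$, where there is none. ∎

#### 2. Modeling procedure

We fit $T$ and $W$ as in Eq. (2), using polynomials on $D'$ that are even in $\delta$. By Eq. (5), each extremum of each simulation is a training point for the same two fits.

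To evaluate the model, we compute $\hat t_k$ and $\hat\omega_k$ from Eq. (5) and apply the definitions of $\ell(t)$ and $e(t)$ to them. The nonsmooth operations thus come after the fitting. Replacing $\theta$ by $\theta+2\pi$ only relabels the extrema, so $\hat e(t)$ and $\hat\ell(t)\bmod2\pi$ are exactly periodic.

Statements about $e(t)$, or about using reference values $(e,\ell)$ as inputs, need one more hypothesis.

**(H3)** The eccentricity $e(t)$ is a Lipschitz function of the $t_k$ and $\omega_k$. At fixed $\delta$, the map from $(\rho,\theta)$, with $\rho\ge0$, to the reference values $(e,\ell)$ has an inverse with Lipschitz constant $L$. Angles are compared modulo $2\pi$.

The second part says that the usual labels determine the binary stably. If the spline used for $e(t)$ jumps when an extremum enters or leaves its list, that jump must be added to the errors below.

## III. Results

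### A. ZRemnant

**Theorem 1.** *Assume (H1). There are constants $C,\gamma>0$, independent of $p$ and of the training set, such that*
$$\sup_D|\hat X-X|\le(1+2\Lambda)Ce^{-\gamma p}+2\Lambda\sigma. \tag{6}$$
*There are training sets of $N=O(p^3)$ simulations with $\Lambda\le2$, and for these*
$$\sup_D|\hat X-X|\le C'e^{-cN^{1/3}}+4\sigma. \tag{7}$$
*No method improves the power $1/3$ uniformly over the functions of the same parity that are holomorphic and bounded by one on a fixed bounded complex neighborhood of $D$.*

*Proof.* By the Bernstein–Walsh–Siciak theorem [15], a function analytic near a convex body in $\mathbb R^3$ has polynomial approximants $F_p$ of degree $p$ with uniform error $E\le Ce^{-\gamma p}$. Taking the even or odd part in $\delta$ does not increase this error.

The residuals of $F_p$ on the training data are at most $E+\sigma$, so by Eq. (2) those of $\hat X$ are too. Hence $|\hat X-F_p|\le2(E+\sigma)$ at the training points, and $|\hat X-F_p|\le2\Lambda(E+\sigma)$ on $D$. This proves Eq. (6).

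To bound $\Lambda$, parameterize $D$ by three angles:
$$\delta=\tfrac35\cos\alpha_1,\qquad z=\rho_*e^{i\alpha_3}\cos\alpha_2.$$
Along a line $\alpha+s\beta$ with $\max_j|\beta_j|\le1$, any $F\in\mathcal P_p$ is a trigonometric sum in $s$ with frequencies at most $2p$. Bernstein's inequality gives $|dF/ds|\le2p\sup_D|F|$.

Suppose every triple of angles lies within $1/(4p)$ of a training point in each component. Then $\sup_D|F|\le\max_i|F(x_i)|+\frac12\sup_D|F|$, so $\Lambda\le2$. Such a covering needs $O(p^3)$ points, which need not form a grid. This proves Eq. (7).

For the last claim, choose $p=O(N^{1/3})$ with $\dim\mathcal P_p>N$. Some $F\in\mathcal P_p$ with $\sup_D|F|=1$ vanishes at all $N$ training points. For an adaptive method, use the points it selects when all the data are zero. Since $D$ contains a cube, the Bernstein–Walsh inequality in each variable gives $|F|\le C_1^p$ on the complex neighborhood. The admissible functions $\pm C_1^{-p}F$ produce identical data, so the error for one of them is at least $C_1^{-p}$. ∎

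We now compare this with models that use $\ell$ as a coordinate. The next result does not require analyticity or a post-Newtonian expansion.

**Theorem 2.** *Consider a binary with a periastron at the reference time for $\ell$. Let $P_-$ and $P_+$ be the radial periods that end and begin there. For nearby binaries, let $s$ be the reference time minus the time of this periastron. Suppose $s$ parameterizes the curve of fixed $(q,e)$, and that $X$ and $P_\pm$ are $C^1$ in $s$. Then*
$$\partial_\ell X\big|_{0^+}=\frac{P_+}{2\pi}\,\partial_sX,\qquad
\partial_\ell X\big|_{2\pi^-}=\frac{P_-}{2\pi}\,\partial_sX. \tag{8}$$
*The periodic extension of $X$ therefore has the slope jump*
$$J=\frac{P_+-P_-}{2\pi}\,\partial_sX. \tag{9}$$

*Proof.* By definition, $\ell=2\pi s/P_+(s)$ for $s\ge0$, and $\ell=2\pi+2\pi s/P_-(s)$ for $s<0$. Differentiate at $s=0$ and apply the chain rule. ∎

Radiation reaction changes the period from orbit to orbit, so $J\ne0$ unless $X$ happens to be stationary there. The slope ratio $P_+/P_-$ is the same for the mass, the spin and both kick components. The theorem also applies to smooth waveform quantities at a fixed time, such as the late-time data of Refs. [6, 8].

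**Corollary 1.** *Fix $(q,e)$. Suppose $X$ is $C^2$ on $[0,2\pi]$ and $J\ne0$.*

*(a) The smallest root-mean-square (RMS) error of a Fourier series with $K$ harmonics is*
$$\frac{|J|}{\pi\sqrt6}\,K^{-3/2}\,[1+o(1)]. \tag{10}$$

*(b) Consider a GPR mean with a squared-exponential kernel, a linear trend and $N$ training points, counting duplicates. On any fixed interval $[-b_0,b_0]$, its maximum error against the periodic extension of $X$ is at least $c_0N^{-2}$. The constant $c_0>0$ is independent of the training data, length scales and noise level.*

*Proof.* Two integrations by parts and the Riemann–Lebesgue lemma give the Fourier coefficients $X_k=-J/(2\pi k^2)+o(k^{-2})$. By Parseval's identity, the smallest mean-square error is
$$\sum_{|k|>K}|X_k|^2\sim \frac{J^2}{6\pi^2K^3}.$$
Part (b) is proved in Appendix B. ∎

Part (b) concerns the padded domain on which the remnant model of Ref. [4] is trained. It does not constrain a fit confined to $[0,2\pi]$ with no periodicity. Reference [4] finds larger discontinuities for such a fit.

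### B. ZDynamics

**Theorem 3.** *Assume (H1) and (H2). The bounds (6) and (7) hold for $T$ and $W$ on $D'$. Once $\epsilon_T=\sup|\hat T-T|$ is small enough,*
$$\sup_{t\in I}|\hat\ell(t)-\ell(t)|\le\frac{2\pi\epsilon_T}{P_{\min}} \tag{11}$$
*for all $0<\rho\le\rho_*$, where $P_{\min}>0$ is the smallest radial period on the domain. If (H3) also holds, the errors in both $e(t)$ and $\ell(t)$ are $O(e^{-cN^{1/3}}+\sigma)$ for suitable training sets.*

*Proof.* Lemma 1 supplies analyticity. The proof of Theorem 1 then applies, with each side of $D'$ parameterized by a cosine. A training point $(\delta,\rho,\theta)$ with $\rho\ne0$ is supplied by the simulation $(|\delta|,\rho e^{i\theta})$. Including its other extrema cannot increase $\Lambda$.

Lemma 1 and compactness give $P_{\min}>0$. For small $\epsilon_T$, the predicted periastra are ordered and bracket $I$. The inverse functions $t(\ell)$ and $\hat t(\ell)$ are piecewise linear, with the same knots at multiples of $2\pi$. They therefore differ by at most $\epsilon_T$. For $t_*\in I$, put $\ell_*=\hat\ell(t_*)$. Then
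$$|\ell_*-\ell(t_*)|=\big|\ell(t(\ell_*))-\ell(\hat t(\ell_*))\big|\le\frac{2\pi\epsilon_T}{P_{\min}},$$
because $\ell(t)$ has slope at most $2\pi/P_{\min}$. The statement about $e(t)$ follows from (H3). ∎

The circular limit $\rho=0$ lies in the interior of $D'$, so the model reaches it by interpolation. In Ref. [4], the largest validation error in $\ell(t)$, $0.154$ rad, occurs at $e=0.001$.

We next find the best accuracy available to a time-domain reduced basis. Draw binaries from a probability distribution, and unwrap $\ell(t)$. Its second derivative is a sum of point masses at the periastra $t_k$, with weights
$$g_k=2\pi\left(\frac1{P_{k,+}}-\frac1{P_{k,-}}\right).$$
Define the density $w$ by
$$w(t)\,dt=\mathbb E\sum_k g_k^2\,\mathbf 1\{t_k\in dt\}.$$

**Theorem 4.** *Suppose $\ell$, the $g_k$ and the number of periastra in $I$ are bounded. Suppose $w$ is continuous and positive on $I$, and each pair of distinct periastron times has a square-integrable joint density. The smallest RMS error, over time and over binaries, attainable with $n$ fixed basis functions is*
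$$\epsilon_n=\frac{\left(\int_Iw^{1/4}dt\right)^2}{\pi^2\sqrt{3|I|}}\;n^{-3/2}\,[1+o(1)]. \tag{12}$$

*Proof.* Define an operator $\mathcal C$ on $L^2(I)$ by $\langle\varphi,\mathcal C\varphi\rangle=\mathbb E\langle\varphi,\ell\rangle^2$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. Optimality of the singular value decomposition gives
$$|I|\,\epsilon_n^2=\sum_{m>n}\lambda_m.$$

Restrict the quadratic form to functions orthogonal to $1$ and $t$. By interlacing, this shifts eigenvalue indices by at most two. These functions are exactly $\varphi=\ddot u$, where $u$ and $\dot u$ vanish at both ends of $I$. Integration by parts gives $\langle\varphi,\ell\rangle=\sum_kg_ku(t_k)$, so
$$\langle\varphi,\mathcal C\varphi\rangle=\int_Iwu^2\,dt+\langle u,\mathcal Bu\rangle. \tag{13}$$
The operator $\mathcal B$ collects the terms with two distinct periastra. Its kernel is square integrable, so it is compact.

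The first term in Eq. (13) has eigenvalues $1/\mu_m$, where $\mu_m$ are the eigenvalues of the clamped-beam problem $u^{(4)}=\mu wu$. Weyl's law for this problem [16] is
$$\mu_m\sim(\pi m)^4\Big(\int_Iw^{1/4}dt\Big)^{-4}.$$

The case $w=1$ shows that the map $\mathcal V:\varphi\mapsto u$ has singular values $s_m(\mathcal V)=O(m^{-2})$. For the second term in Eq. (13), it follows that
$$s_{3m}(\mathcal V^*\mathcal B\mathcal V)\le s_m(\mathcal V)^2s_m(\mathcal B)=o(m^{-4}).$$

Now apply $s_{m+j-1}(\mathcal F+\mathcal G)\le s_m(\mathcal F)+s_j(\mathcal G)$, once adding and once removing the second term. Take $j=\lfloor\xi m\rfloor$, and let $m\to\infty$ and then $\xi\to0$. This gives $\lambda_m\sim1/\mu_m$. Summing over $m>n$ proves Eq. (12). ∎

A basis built from $N$ simulations has $n\le N$. Its error is therefore at least of order $N^{-3/2}$, even with exact data and exact parametric fits. This lower bound on the rate does not need the assumption about pairs, because $\mathcal B=0$ on a subinterval shorter than $P_{\min}$. ZDynamics avoids the bound because its knots move with the parameters.

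## IV. Applications

#### 1. Evaluating the models from $(q,e,\ell)$

The models can take the same inputs as those of Ref. [4], at any reference times in $I$ for which (H3) holds. Given the labels $(e,\ell)$ of a binary in $D$, choose the $(\hat\rho,\hat\theta)$ whose ZDynamics labels are closest to them.

Suppose ZDynamics predicts labels to within $\epsilon$. The true parameters have mismatch at most $\epsilon$, so the minimizer does too. Its true labels are then within $2\epsilon$ of the input. By (H3), it lies within $2L\epsilon$ of the true parameters.

All modeled quantities are Lipschitz in $(\rho,\theta)$, so their errors remain $O(e^{-cN^{1/3}}+\sigma)$. The input $\ell$ is used only modulo $2\pi$, so periodicity remains exact.

#### 2. Removing the corner from existing fits

Theorem 2 also gives a repair that needs neither $z$ nor analyticity. At each $(q,e)$, replace $\ell\in[0,2\pi]$ by
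$$\psi=\ell+\kappa\,\frac{\ell(2\pi-\ell)}{2\pi},\qquad \kappa=\frac{P_+-P_-}{P_++P_-}. \tag{14}$$
The periods are those of the binary with $\ell=0$, and can be read from the slopes of its $\ell(t)$.

Since $|\kappa|<1$, this map is increasing. Its end slopes are $1\pm\kappa=2P_\pm/(P_++P_-)$. By Eq. (8),
$$\partial_\psi X\big|_{0^+}=\partial_\psi X\big|_{2\pi^-}=\frac{P_++P_-}{4\pi}\,\partial_sX.$$
One substitution, with no free parameter, thus removes the corner from all remnant properties. If $X$ has a bounded third derivative on $(0,2\pi)$, a third integration by parts improves Eq. (10) to $O(K^{-5/2})$.

#### 3. Size of the effects

The following are leading-order estimates rather than bounds. For a nearly circular equal-mass binary at time $\tau$ before merger, the quadrupole chirp gives
$$P=16\pi(\tau/20)^{3/8},\qquad \dot P=-\frac{3P}{8\tau}.$$
At $\tau=1000$ we find $\dot P\simeq-0.08$, so the slopes in Eq. (8) differ by about 8%.

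To first order in eccentricity, $X-X_{\rm circ}=\mathcal A\cos(\psi+\phi)$, where $\mathcal A\propto e$ and $\psi$ is a smooth radial phase. Treating this phase as quadratic in time over one orbit gives Eq. (14) with $\kappa=\dot P/2$. Using
$$\ell(2\pi-\ell)=\frac{2\pi^2}{3}-2\sum_{k\ne0}\frac{e^{ik\ell}}{k^2},$$
we obtain, to first order in $\dot P$,
$$\frac{X-X_{\rm circ}}{\mathcal A}\simeq\cos(\ell+\phi')+\frac{\dot P}{2\pi}\sum_{k\ne0}\frac{\sin[(k+1)\ell+\phi']}{k^2}, \tag{15}$$
where $\phi'=\phi+\pi\dot P/6$.

The definition of $\ell$ therefore generates higher harmonics already at first order in $e$. At $\tau=1000$ the second harmonic is about 1.3% of the first, however small $e$ is. A single-harmonic form such as that of Ref. [5] misses these terms when used with this anomaly. In contrast, the Taylor series in $z$ and $\bar z$ shows that the $k$th harmonic in $\theta$ is $O(\rho^{|k|})$.

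For the dynamics, $g_k\simeq3\pi/(4\tau)$ and $w\simeq g_k^2/P\simeq0.34\,\tau^{-19/8}$. On $700\le\tau\le6500$ this gives $\int w^{1/4}dt\simeq40$, and Eq. (12) becomes
$$\epsilon_n\simeq1.2\,n^{-3/2}\ \text{rad}.$$
The 151 simulations of Ref. [4] allow at most 151 basis functions, for which the estimate is about $6\times10^{-4}$ rad. Reaching $10^{-5}$ rad would take about 2400.

## V. Conclusions

We have constructed remnant and dynamics surrogates for eccentric nonspinning binaries that satisfy the physical symmetries exactly. Their errors decay as $\exp(-cN^{1/3})$ down to the level of the NR error. We have also shown that Fourier fits in $\ell$, squared-exponential GPR fits across $\ell=0$, and time-domain reduced bases for $\ell(t)$ converge only algebraically. The constants for the first and third of these are sharp.

The exponential rates rest on (H1)–(H3), which we have not proved for the Einstein equations. If the dependence is only $C^\infty$, Jackson's theorem replaces the analytic approximation step, and the errors still decay faster than every power of $N$. Whether $z$ is a coordinate over the whole NR domain must be checked on the data.

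Our comparison concerns convergence rates and exact symmetries. The models of Ref. [4] are already close to present NR resolution errors, and we do not claim smaller errors on their training set. Testing that would require no new simulations, since $z$ and the extrema can be extracted from the existing waveforms.

## Appendix A: The complex eccentricity as a coordinate

*Small eccentricity.* Let $\zeta\in\mathbb C$ be any real-analytic coordinate centered on the circular binary, so that $R=\operatorname{Re}[\zeta a_0(t)]+O(|\zeta|^2)$. Suppose $a_0\neq0$ on the window of Eq. (1), and that its phase increases strictly, by less than $\pi$.

For $\zeta\ne0$, the linear term has at most one zero in the window. Since $2b\Omega<\pi$, some combination of $\cos\Omega s$ and $\sin\Omega s$ has the same sign pattern. The projection in Eq. (1) is therefore nonzero, so the linearization of $\zeta\mapsto z$ is invertible. By the inverse function theorem, $z$ is an analytic coordinate for small $\rho_*$.

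*Keplerian motion.* Fix the semilatus rectum. Put $x=1+e\cos f$ and $y=e\sin f$, where $f$ is the true anomaly. The quadrupole amplitude is proportional to $|1/r+(r\dot f+i\dot r)^2|$, and hence to $|x+(x+iy)^2|$. Thus
$$A^2\propto Q=x^2(x+1)^2+2y^2x(x-1)+y^4.$$
Using $\dot x=-y\dot f$, $\dot y=(x-1)\dot f$ and $\dot f\propto x^2$, we find
$$-\dot Q\propto Y=x^2y(7x^2-x+y^2).$$

On the square $|x-1|,|y|\le1/2$,
$$\begin{aligned}
Q_x&=2x(x+1)(2x+1)+2y^2(2x-1)\ge11x^2,\\
Y_y&=x^2(7x^2-x+3y^2)\ge5x^4,\\
Q_yY_x&=4y^2(x^2-x+y^2)(28x^3-3x^2+2xy^2)\le28x^3(x-\tfrac12)^2\le9x^6.
\end{aligned}$$
All principal minors of $\partial(Q,Y)/\partial(x,y)$ are therefore positive. By the Gale–Nikaido theorem [17], a map on a rectangle with this property is injective. So $(R,\dot R)$ at $t_r$ are coordinates for $e\le1/2$.

As $b\to0$, $z$ tends to $R(t_r)-i\dot R(t_r)/\Omega$, together with its parameter derivatives. Hence $z$ is a coordinate for $e\le1/2$ when the window is short enough. Moreover, $Y/e$ is a positive multiple of $\sin f$, so the extrema are nondegenerate, including as $e\to0$.

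## Appendix B: Proof of Corollary 1(b)

We use the inequality of Borwein and Erdélyi [18]. If $E$ is a real linear combination of $m$ real exponentials, then for $|y|<a$,
$$|E'(y)|\le\frac{2m-1}{a-|y|}\max_{[-a,a]}|E|. \tag{B1}$$
Related inequalities for shifted Gaussians appear in Ref. [19]. Here we need a bound that is also uniform in their width.

At fixed $(q,e)$, the GPR mean is an affine function of $\ell$ plus $N$ Gaussians $c_j\exp[-(\ell-\ell_j)^2/2\lambda^2]$. Rescale $X$ so that $J=1$. We may assume $b_0\le\pi$. Choose $B>0$ with $|X''|\le B$ away from the corner, and let $\epsilon$ be the maximum error on $[-b_0,b_0]$. Set
$$m=3N,\qquad h_0=\min\Big\{\frac{b_0}2,\frac1{20B}\Big\},\qquad a=\frac{h_0}{8m},\qquad h_1=\frac a{16m}.$$
Suppose, for a contradiction, that $\epsilon\le h_1/80$.

Let $G_h$ be the centered second difference of the GPR mean with step $h\in\{h_0,h_1\}$. The affine part cancels, leaving $m$ Gaussians of width $\lambda$. So $E_h=e^{\ell^2/2\lambda^2}G_h$ is a combination of $m$ real exponentials. The second difference of the corner is a tent function, and therefore
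$$\big|G_h(\ell)-\max(h-|\ell|,0)\big|\le Bh^2+4\epsilon\le h/10 \tag{B2}$$
for $|\ell|\le b_0/2$.

*Case $\lambda\le a$.* Take $h=h_0$ and $y_i=2ai$ for $i=0,\dots,m$. The matrix $E_h(y_i+y_j)$ has size $m+1$ and rank at most $m$, so it is singular. Multiply row $i$ by $e^{-y_i^2/\lambda^2}$ and column $j$ by $e^{-y_j^2/\lambda^2}$. The entries become
$$G_h(y_i+y_j)\,e^{-2(i-j)^2a^2/\lambda^2}.$$
Since $0\le y_i+y_j\le h_0/2$, Eq. (B2) shows that each diagonal entry is at least $0.4h_0$. The absolute values of the other entries in a row sum to at most
$$2.2h_0\sum_{k\ge1}e^{-2k^2}<0.3h_0.$$
The matrix is strictly diagonally dominant and so nonsingular, a contradiction.

*Case $\lambda>a$.* Take $h=h_1$. Equation (B2) gives $|E_h|<2h$ on $[-a,a]$, with $E_h(0)\ge0.9h$ and $E_h(h)<0.2h$. Hence $|E_h'|>0.7$ somewhere in $(0,h)$. But Eq. (B1) gives $|E_h'|\le8mh/a=1/2$ there, a contradiction.

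It follows that $\epsilon>h_1/80=h_0/(92160N^2)$. Undoing the rescaling multiplies this bound by $|J|$. We have not optimized the constant. ∎
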